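# A short proof of well-posedness for degenerate parabolic equations on compact Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf, Kunzinger and Mitrović proved that a geometry-compatible degenerate parabolic equation on a compact Riemannian manifold has a unique entropy solution, and that this solution is the strong vanishing viscosity limit. We give a short, self-contained proof. Their second-order commutator computation is replaced by a sum-of-squares bound and an exact integral identity. The proof also gives the $L^1$ contraction and comparison principles.

## 1. The result

Let $(M,g)$ be a smooth compact $d$-dimensional Riemannian manifold without boundary, and let $Q=(0,\infty)\times M$. Integrals over $M$ use the Riemannian measure. A prime denotes the derivative in the state variable $\xi$. For measurable $u_0:M\to[0,1]$, consider

$$
\partial_tu+\operatorname{div}f(x,u)=\operatorname{div}\operatorname{div}A(x,u)+\eta\Delta u,\qquad u(0)=u_0. \tag{1}
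$$

The equation of interest has $\eta=0$. We assume the following about the vector field $f$ and the $(1,1)$-tensor field $A$.

* $f$ is $C^1$ on $M\times\mathbb R$, and $A(\cdot,0)$ is $C^2$.
* $a:=A'=\sigma^\top\sigma$, where $\sigma$ and its first two $x$-derivatives are continuous on $M\times\mathbb R$.
* (Geometry compatibility.) $\operatorname{div}f(\cdot,\xi)=\operatorname{div}\operatorname{div}A(\cdot,\xi)$ for every $\xi$.

These are implied by the hypotheses of [GKM]. By compatibility we may subtract $f(\cdot,0)$ and $A(\cdot,0)$, so we assume that both vanish. Put

$$
L_\xi\varphi=\partial_t\varphi+\langle f'(\cdot,\xi),\nabla\varphi\rangle+\operatorname{tr}\big(a(\cdot,\xi)\nabla^2\varphi\big).
$$

Testing the compatibility condition and differentiating in $\xi$ gives

$$
\int_QL_\xi\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(Q). \tag{2}
$$

**Definition.** A measurable $u:Q\to[0,1]$ is an *entropy solution* if there are a vector field $G\in L^2(Q;TM)$ and a Radon measure $m\ge0$ on $[0,\infty)\times M\times[0,\infty)$ such that

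$$
\int_Q\psi(u)\langle G,Y\rangle=-\int_Q\int_0^u\psi(\xi)\operatorname{div}\big(\sigma^\top(\cdot,\xi)Y\big)\,d\xi \tag{C}
$$

for all $\psi\in C[0,1]$ and $Y\in C_c^\infty(Q;TM)$, and

$$
\int_M\big(S(u_0)-S(0)\big)\varphi(0)+\int_Q\int_0^uS'(\xi)L_\xi\varphi\,d\xi
=\int_QS''(u)|G|^2\varphi+\int S''(\xi)\varphi\,dm \tag{E}
$$

for all $S\in C^2$ and $\varphi\in C_c^\infty([0,\infty)\times M)$.

This is [GKM, Definition 3] in weak form. Indeed, if $\beta'=\psi\sigma^\top$ and $\beta(\cdot,0)=0$, the right side of (C) is the distribution $\operatorname{div}[\beta(x,u)]-(\operatorname{div}\beta)(x,u)$ applied to $Y$. So (C) with $\psi=1$ is their condition (i), and (C) in general is their chain rule (iii). They write $\sqrt\psi$ for $\psi$, which makes no difference by linearity. Condition (E) is their (ii).

For $\eta>0$, a *viscous solution* is a bounded weak solution of (1) in $L^2_{\rm loc}([0,\infty);H^1(M))$. This class includes the approximations used in [GKM].

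**Theorem.**

(a) For every $u_0$ there is exactly one entropy solution $u$.

(b) A viscous solution $u_\eta$ exists for every $\eta>0$. Every family of viscous solutions with datum $u_0$ converges to $u$ in $L^1_{\rm loc}([0,\infty)\times M)$ as $\eta\to0$.

(c) Entropy solutions $u,v$ with data $u_0,v_0$ satisfy $\int_M(u-v)^+(t)\le\int_M(u_0-v_0)^+$ for a.e. $t$.

### Previous work

In Euclidean space, uniqueness is due to Kruzhkov [K] for $A=0$ and to Carrillo [Ca] for isotropic diffusion. Chen and Perthame [CP] treated anisotropic diffusion and introduced the chain rule. Bendahmane and Karlsen [BK] combined that rule with Kruzhkov's doubling of variables. Chen and Karlsen [CK] allowed $(t,x)$-dependent coefficients, with $\sigma$ of class $W^{2,\infty}$ in $x$. On manifolds, Ben-Artzi and LeFloch [BL] treated $A=0$.

Parts (a) and (b) are the main result of Graf, Kunzinger and Mitrović [GKM, Corollary 14 and Theorem 15]. I know of no other proof of it. They localize and mollify a kinetic equation, and then compute the limits of the second-order commutators by expanding Christoffel symbols and Taylor series. This computation, their Lemma 10 and Appendix, is the longest part of their paper. Related second-order commutators are computed in [P, GK].

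### What is new

The new point is that no commutator has to be computed. Doubling the variables produces a single operator $\mathcal L_\xi$ in two points $p,q$, which has two properties.

1. Up to first-order terms of the same kind, it is a sum of squares of operators tangent to the diagonal. So it does not increase the size of an approximate identity.
2. It satisfies $\int\mathcal L_\xi k\,dq=L_\xi\int k\,dq$ exactly. This identifies the limit on the diagonal.

The resulting Lemma 2 gives uniqueness, compactness and contraction together. We need no kinetic equation, Friedrichs lemma, Christoffel symbols or Gronwall argument. Part (c) is not stated in [GKM], and we use no $\xi$-derivatives of $\sigma$. We also construct the viscous solutions, which [GKM] quotes from a separate paper.

Lemma 1 adapts the doubling argument of [K, CP, BK, CK]. Deducing compactness from uniqueness of weak limits is DiPerna's idea [D], also used in [BL, GKM]. The principal part of $\mathcal L_\xi$ is familiar from synchronous couplings of diffusions and from viscosity solutions [CIL].

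Sections 2–5 contain the whole proof. The appendix, which the Theorem does not use, recovers the two kinetic theorems of [GKM] as well.

## 2. Doubling the variables

For $0\le\eta\le1$, call $u:Q\to[0,1]$ an *$\eta$-solution* with datum $u_0$ if (C) holds for some $G\in L^2$ and

$$
\int_M\big(S(u_0)-S(0)\big)\varphi(0)+\int_Q\int_0^uS'(\xi)(L_\xi+\eta\Delta)\varphi\,d\xi\ \ge\ \int_QS''(u)|G|^2\varphi \tag{3}
$$

for all convex $S\in C^2$ and all test functions $\varphi\ge0$. Entropy solutions are $0$-solutions. Section 4 shows that viscous solutions are $\eta$-solutions. Write $\chi_u(p,\xi)=\mathbf 1_{\{\xi<u(p)\}}$ for $p\in Q$ and $\xi>0$.

Fix a chart $\Omega\subset M$ with a smooth orthonormal frame $e_1,\dots,e_d$, and set

$$
U=(0,\infty)\times\Omega,\qquad G_i=\langle G,e_i\rangle,\qquad X_i=\sigma^\top(\cdot,\xi)e_i,\qquad D_{i,\xi}\phi=\operatorname{div}(\phi X_i).
$$

For $\phi\in C_c^\infty(U\times[0,1])$ we have

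$$
\int_UG_i\,\phi(p,u(p))\,dp=-\int_U\int_0^uD_{i,\xi}\phi\,d\xi\,dp=\int_U\int_u^1D_{i,\xi}\phi\,d\xi\,dp. \tag{4}
$$

The first equality is (C) when $\phi(p,\xi)=\phi_0(p)\psi(\xi)$, and sums of such products are dense in the $C^1$ norm. The second holds because a divergence has integral zero.

Let superscripts indicate the variable on which an operator acts. On $U\times U$ define

$$
\mathcal L_\xi=L_\xi^p+L_\xi^q+2\sum_iD_{i,\xi}^pD_{i,\xi}^q.
$$

**Lemma 1.** If $u$ is an $\eta$-solution, $v$ is an $\tilde\eta$-solution and $0\le k\in C_c^\infty(U\times U)$, then

$$
\iint\!\int_0^1\chi_u(p,\xi)\big(1-\chi_v(q,\xi)\big)\,(\mathcal L_\xi+\eta\Delta^p+\tilde\eta\Delta^q)k\;d\xi\,dp\,dq\ge0.
$$

*Proof.* Write $u=u(p)$ and $v=v(q)$, and let $G(p)$ and $\tilde G(q)$ be the associated fields. Choose a smooth convex $S$ with $S'=0$ on $(-\infty,0]$ and $S'=1$ on $[\delta,\infty)$.

For fixed $q$, apply (3) to $u$ with the entropy $S(\cdot-v)$. For fixed $p$, apply (3) to $v$ with the entropy $S(u-\cdot)$, and use (2) to replace $-\int_0^v$ by $\int_v^1$. Integrate in the remaining variables and add:

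$$
\begin{aligned}
&\iint\Big[\int_0^uS'(\xi-v)(L^p_\xi+\eta\Delta^p)k\,d\xi+\int_v^1S'(u-\xi)(L^q_\xi+\tilde\eta\Delta^q)k\,d\xi\Big]\\
&\qquad\ge\iint S''(u-v)\big(|G|^2+|\tilde G|^2\big)k\ \ge\ 2\sum_i\iint S''(u-v)\,G_i\tilde G_i\,k\\
&\qquad=-2\sum_i\iint\int_0^u\!\int_v^1S''(\xi-\zeta)\,D^p_{i,\xi}D^q_{i,\zeta}k\;d\zeta\,d\xi.
\end{aligned}
$$

The last line uses the first form of (4) in $p$, and then the second form in $q$.

Let $\delta\to0$. For each $(p,q)$, the three inner integrals converge boundedly to the integrals over $\{v<\xi<u\}$ of $(L^p_\xi+\eta\Delta^p)k$, $(L^q_\xi+\tilde\eta\Delta^q)k$ and $D^p_{i,\xi}D^q_{i,\xi}k$, respectively. This is the claim. ∎

## 3. Passing to the diagonal

Call $\rho\in L^\infty(Q\times(0,1))$ a *limit with datum $u_0$* if $\chi_{u_j}\to\rho$ weakly-$*$, where the $u_j$ are $\eta_j$-solutions with datum $u_0$ and $\eta_j\to0$. A limit takes values in $[0,1]$ and is non-increasing in $\xi$. If $u$ is an entropy solution, then $\chi_u$ is a limit: take a constant sequence with $\eta_j=0$.

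**Lemma 2 (Kato inequality).** For any two limits $\rho,\tilde\rho$ and any $0\le\varphi\in C_c^\infty(Q)$,

$$
\int_Q\int_0^1\rho(1-\tilde\rho)\,L_\xi\varphi\;d\xi\ge0.
$$

*Proof.* By a partition of unity we may assume $\operatorname{supp}\varphi\subset U$. View $U$ as a subset of $\mathbb R^n$, $n=d+1$, and let $J=\sqrt{\det g}$ be the density of its measure. Let $\theta\ge0$ be a standard mollifier supported in the unit ball. For small $\varepsilon$ put

$$
k(p,q)=\frac{\varphi(p)}{J(q)}\,\varepsilon^{-n}\,\theta\Big(\frac{q-p}\varepsilon\Big),\qquad\text{so that}\quad\int_Uk(p,q)\,dq=\varphi(p).
$$

*Step 1: the exact identity.* We have $\int L_\xi^qk\,dq=0$ by (2), and $\int D^q_{i,\xi}D^p_{i,\xi}k\,dq=0$ by the divergence theorem. Hence

$$
\int_U\mathcal L_\xi k\,dq=L_\xi\varphi(p). \tag{5}
$$

Keep $k$ fixed and pass to the limit in Lemma 1, first along the sequence defining $\rho$ and then along the one defining $\tilde\rho$. By (5), the result can be written as

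$$
0\le\iint\!\int_0^1\rho(p,\xi)\big(1-\tilde\rho(q,\xi)\big)\mathcal L_\xi k
=\int_Q\int_0^1\rho(1-\tilde\rho)L_\xi\varphi+R_\varepsilon,
$$

where

$$
R_\varepsilon=\iint\!\int_0^1\rho(p,\xi)\big(\tilde\rho(p,\xi)-\tilde\rho(q,\xi)\big)\mathcal L_\xi k\;d\xi\,dp\,dq.
$$

It remains to show that $R_\varepsilon\to0$.

*Step 2: the size of $\mathcal L_\xi k$.* Regard vector fields as first-order operators, and drop the index $\xi$ from $D_{i,\xi}$. Since $\operatorname{tr}(a\nabla^2\phi)=\sum_i\nabla^2\phi(X_i,X_i)$, we have

$$
L_\xi=\sum_iD_i^2+B+f',\qquad B=\partial_t-\sum_i\big(\nabla_{X_i}X_i+2c_iX_i+(D_ic_i)\big),
$$

where $c_i=\operatorname{div}X_i$. All we need about $B$ is that it has order one, with leading coefficients locally bounded in $C^1$ and a locally bounded zeroth-order coefficient. All bounds here are uniform in $\xi\in[0,1]$. With the notation $\widehat P=P^p+P^q$,

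$$
\mathcal L_\xi=\sum_i\widehat D_i^{\,2}+\widehat B+\widehat{f'}. \tag{6}
$$

Change variables from $(p,q)$ to $(p,z)$, where $q=p+\varepsilon z$ and $|z|\le1$. In these variables $\varepsilon^nk$ is bounded in $C^2$, uniformly in $\varepsilon$. For $P=V\cdot\partial+c$,

$$
\widehat P=V(p)\cdot\partial_p+\frac{V(p+\varepsilon z)-V(p)}{\varepsilon}\cdot\partial_z+c(p)+c(p+\varepsilon z).
$$

These coefficients are bounded by $C(\|V\|_{C^1}+\|c\|_\infty)$. They are bounded in $C^1$ if $V\in C^2$ and $c\in C^1$, which is the case for $D_i$. Therefore $\widehat D_i^{\,2}k$ and $\widehat Bk$ are $O(\varepsilon^{-n})$.

The field $f'$ is only continuous. Given $\gamma>0$, write $f=f_1+f_2$ on $M\times[0,1]$, with $f_1$ smooth and $\|f_2\|_{C^1}\le\gamma$. With $K_2=\widehat{f_2}k$ we obtain

$$
\mathcal L_\xi k=K_1+\partial_\xi K_2,\qquad|K_1|\le C_\gamma\varepsilon^{-n},\qquad|K_2|\le C\gamma\,\varepsilon^{-n}, \tag{7}
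$$

where $C$ is independent of $\gamma$. Both kernels vanish unless $p\in\operatorname{supp}\varphi$ and $|q-p|\le\varepsilon$.

*Step 3: the remainder.* A non-increasing function $w:[0,1]\to[0,1]$ is an average of indicators of intervals $[0,s]$. Hence $|\int_0^1w\,\partial_\xi K_2\,d\xi|\le2\sup_\xi|K_2|$. The factor multiplying $\mathcal L_\xi k$ in $R_\varepsilon$ is a difference of two such functions. So (7) gives

$$
|R_\varepsilon|\le C_\gamma\sup_{|h|\le\varepsilon}\int_{\operatorname{supp}\varphi}\int_0^1|\tilde\rho(p+h,\xi)-\tilde\rho(p,\xi)|\,d\xi\,dp+C\gamma.
$$

Translations are continuous in $L^1$. Let $\varepsilon\to0$, and then $\gamma\to0$. ∎

**Lemma 3.** If $\rho,\tilde\rho$ are limits with data $u_0,v_0$, then for a.e. $t$

$$
N(t):=\int_M\int_0^1\rho(1-\tilde\rho)(t)\,d\xi\le\int_M(u_0-v_0)^+.
$$

*Proof.* Lemma 2 with $\varphi=\varphi(t)$ shows that $N$ agrees a.e. with a non-increasing function. So it suffices to bound $N$ near $t=0$.

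Let $u$ be an $\eta$-solution with datum $u_0$, and let $w\in C^\infty(M)$. Taking $S=\xi^2$ and $S=\pm\xi$ in (3) gives, for a.e. $t$,

$$
\|u(t)\|_2\le\|u_0\|_2,\qquad\Big|\int_M(u(t)-u_0)w\Big|\le C_wt,
$$

with $C_w$ independent of $u$ and $\eta$. Thus

$$
\|u(t)-u_0\|_2^2\le2\int_Mu_0\,(u_0-u(t))\le2\|u_0-w\|_1+2C_wt.
$$

Take the infimum over a countable dense set of $w$. This gives

$$
\|u(t)-u_0\|_1\le\omega_{u_0}(t)\quad\text{for a.e. }t,\qquad\omega_{u_0}(0+)=0, \tag{8}
$$

with $\omega_{u_0}$ independent of $u$ and $\eta$. The sequences $u_j,v_l$ defining $\rho,\tilde\rho$ therefore satisfy

$$
\int_M\int_0^1\chi_{u_j}(1-\chi_{v_l})(t)\,d\xi=\int_M(u_j-v_l)^+(t)\le\int_M(u_0-v_0)^++\omega_{u_0}(t)+\omega_{v_0}(t).
$$

Letting $j\to\infty$ and then $l\to\infty$, weakly in $t$, gives the same bound for $N(t)$ a.e. Now let $t\to0$. ∎

## 4. The viscous problem

We use two textbook facts about $W=L^2(0,1;H^1(M))\cap H^1(0,1;H^{-1}(M))$; see [L, LM].

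* $W$ embeds continuously in $C([0,1];L^2(M))$ and compactly in $L^2((0,1)\times M)$. Smooth functions are dense in $W$, which justifies testing an equation with $S'(u)\varphi$ when $S''$ is bounded and continuous.
* Let $\alpha(t,x)\ge\eta\,\mathrm{Id}$ be bounded and measurable, with $\eta>0$, and let $F,u_0\in L^2$. Then $\partial_tu=\operatorname{div}(\alpha\nabla u-F)$, $u(0)=u_0$, has a unique solution in $W$. Its norm is bounded in terms of $\eta$, $\|\alpha\|_\infty$, $\|F\|_2$ and $\|u_0\|_2$.

**Lemma 4.** For each $\eta>0$ a viscous solution exists. Every viscous solution $u$ takes values in $[0,1]$ and satisfies (C) with $G=\sigma(x,u)\nabla u$. For all $S$ and $\varphi$ as in (E),

$$
\int_M\big(S(u_0)-S(0)\big)\varphi(0)+\int_Q\int_0^uS'(\xi)(L_\xi+\eta\Delta)\varphi\,d\xi=\int S''(\xi)\varphi\,d\nu_\eta, \tag{9}
$$

where $\nu_\eta=(|G|^2+\eta|\nabla u|^2)\,\delta_{u(p)}(d\xi)\,dp$ has mass at most $\frac12\|u_0\|_2^2$. In particular, $u$ is an $\eta$-solution if $\eta\le1$.

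*Proof.* Put $a_\eta=a+\eta\,\mathrm{Id}$ and $b=f-(\operatorname{div}A)^\sharp$, with the divergence taken at fixed $\xi$. Then $b$ is $C^1$, $b(\cdot,0)=0$ and $\operatorname{div}b(\cdot,\xi)=0$. Equation (1) becomes

$$
\partial_tu=\operatorname{div}\big(a_\eta(x,u)\nabla u-b(x,u)\big), \tag{10}
$$

and $(L_\xi+\eta\Delta)\varphi=\partial_t\varphi+\operatorname{div}(a_\eta\nabla\varphi)+\langle b',\nabla\varphi\rangle$.

Let $w\in H^1(M)$, and let $Z(x,\xi)$ be a vector field with $Z$ and $\nabla Z$ continuous. Assume that these two are bounded, or that $w$ is bounded. Integrating the divergence of $\int_0^{w(x)}Z(x,\xi)\,d\xi$ gives

$$
\int_M\langle Z(x,w),\nabla w\rangle=-\int_M\int_0^w\operatorname{div}Z(x,\xi)\,d\xi. \tag{11}
$$

*Existence.* First replace $\xi$ by $\min(1,\xi^+)$ in $a$ and $b$. For $w\in L^2((0,1)\times M)$, let $Tw\in W$ solve the linear problem with $\alpha=a_\eta(x,w)$ and $F=b(x,w)$. The range of $T$ is bounded in $W$, hence relatively compact in $L^2$.

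If $w_j\to w$ in $L^2$, the coefficients converge boundedly in measure. So every weak limit point of $Tw_j$ in $W$ solves the problem for $w$ and equals $Tw$. Thus $T$ is continuous on $L^2$, and Schauder's theorem gives a fixed point. Repeating this on successive unit intervals solves the truncated equation for all time.

*Range.* Let $u$ be this solution, or any viscous solution. Choose a convex $S\ge0$ in $C^2$, with $S''$ bounded, that vanishes exactly on $[0,1]$. Test with $S'(u)$ and apply (11) to the divergence-free field $Z=S''b$:

$$
\frac d{dt}\int_MS(u)\le\int_MS''(u)\langle b(x,u),\nabla u\rangle=0.
$$

Hence $0\le u\le1$, and the truncation has no effect.

*The identities.* Condition (C) is (11) with $Z=\psi\,\sigma^\top Y$. For (9), assume $S(0)=0$ and test (10) with $S'(u)\varphi$. With $Z=S'a_\eta\nabla\varphi-S''\varphi\,b$, this gives

$$
\int_MS(u_0)\varphi(0)+\int_Q\Big[S(u)\partial_t\varphi-\langle Z(\cdot,u),\nabla u\rangle+S'(u)\langle b(\cdot,u),\nabla\varphi\rangle\Big]=\int S''(\xi)\varphi\,d\nu_\eta.
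$$

This is (9), by (11) and the identity

$$
\operatorname{div}Z+\partial_\xi\big(S'\langle b,\nabla\varphi\rangle\big)=S'\big(\operatorname{div}(a_\eta\nabla\varphi)+\langle b',\nabla\varphi\rangle\big).
$$

For the mass bound, take $S=\xi^2/2$ and non-increasing cutoffs $\varphi(t)$ that tend to $1$. ∎

## 5. Proof of the Theorem

*Uniqueness and contraction.* Lemma 3 with $\rho=\chi_u$ and $\tilde\rho=\chi_v$ is (c). Uniqueness follows.

*Convergence.* Let $(u_\eta)$ be viscous solutions with datum $u_0$. By Lemma 4, every weak-$*$ limit point of $\chi_{u_\eta}$ as $\eta\to0$ is a limit with datum $u_0$. By Lemma 3, any two such limits satisfy

$$
\rho(1-\tilde\rho)=\tilde\rho(1-\rho)=0.
$$

So there is only one, and it takes only the values $0$ and $1$. Being non-increasing in $\xi$, it equals $\chi_u$ for some $u:Q\to[0,1]$. For every $\tau>0$,

$$
\int_0^\tau\!\!\int_M|u_\eta-u|=\int_0^\tau\!\!\int_M\int_0^1\big[\chi_{u_\eta}(1-\chi_u)+\chi_u(1-\chi_{u_\eta})\big]\longrightarrow0.
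$$

*Existence.* It remains to show that $u$ is an entropy solution. By the mass bound in Lemma 4, along a subsequence we have $u_\eta\to u$ a.e., $G_\eta\rightharpoonup G$ in $L^2(Q)$, and $\nu_\eta\to\nu$ weakly-$*$ as measures on $[0,\infty)\times M\times[0,1]$. Both (C) and (9) pass to the limit.

For continuous, compactly supported $\Phi(p,\xi)\ge0$, we have $\sqrt{\Phi(\cdot,u_\eta)}\,G_\eta\rightharpoonup\sqrt{\Phi(\cdot,u)}\,G$ in $L^2$. Therefore

$$
\int_Q\Phi(\cdot,u)|G|^2\le\liminf\int_Q\Phi(\cdot,u_\eta)|G_\eta|^2\le\int\Phi\,d\nu.
$$

So $m=\nu-|G|^2\delta_{u(p)}(d\xi)\,dp$ is non-negative, and the limit of (9) is (E). This proves (a) and (b). ∎

## Appendix. The kinetic theorems of [GKM]

Call $\chi:Q\times(0,\infty)\to[0,1]$ a *kinetic solution* if it is non-increasing in $\xi$, vanishes for $\xi$ beyond some constant, and satisfies

$$
\partial_t\chi+\operatorname{div}(\chi f')-\operatorname{div}\operatorname{div}(\chi a)=\partial_\xi\nu,\qquad\chi(t)\rightharpoonup\chi_{u_0}\ \text{ as }t\to0,
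$$

for a Radon measure $\nu\ge0$ (written $m+n$ in [GKM]). The datum is then attained in $L^1$, since it takes only the values $0$ and $1$.

Given two kinetic solutions $\chi,\tilde\chi$, put $\bar\chi=1-\tilde\chi$, $N_\phi(t)=\int_M\int_0^\infty\phi^2\chi\bar\chi(t)$ and $N=N_1$. For a smooth $\phi(x)$ supported in a chart, put

$$
\Lambda_\phi(t)=\limsup_{\varepsilon\to0}\limsup_{\delta\to0}\int_0^t\!\!\int_M\!\int_0^\infty\Big[F^{\varepsilon,\delta}(\phi\bar\chi)^{\varepsilon,\delta}+\bar F^{\varepsilon,\delta}(\phi\chi)^{\varepsilon,\delta}\Big],
$$

where

$$
F=\operatorname{div}\operatorname{div}(\phi\chi a)+\phi\,\partial_\xi\nu,\qquad\bar F=\operatorname{div}\operatorname{div}(\phi\bar\chi a)-\phi\,\partial_\xi\tilde\nu.
$$

The superscript denotes convolution in the chart with a product mollifier. It has scale $\varepsilon$ in $(t,x)$ and scale $\delta$ in $\xi$, and it samples only larger values of $t$ and $\xi$.

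A set of kinetic solutions is *admissible* [GKM, Definition 4] if each pair in it satisfies $\Lambda_{\phi_\alpha}(t)\le C\int_0^tN$ a.e., for some finite family with $\sum\phi_\alpha^2=1$.

**Proposition** ([GKM, Theorems 7 and 13]). Members of an admissible set with the same datum coincide and have the form $\chi_u$. The vanishing viscosity limits form an admissible set.

*Proof.* We claim that any two kinetic solutions satisfy

$$
\big|\Lambda_\phi(t)-N_\phi(t)+N_\phi(0)\big|\le C\int_0^tN\qquad\text{for a.e. }t. \tag{12}
$$

Granting this, an admissible pair with equal data has $N(t)\le C\int_0^tN$. So $N=0$ by Gronwall's lemma, and the first assertion follows as in Section 5. Vanishing viscosity limits are kinetic solutions by (8) and (9). For two of them, Lemma 2 with test functions $\vartheta(t)\phi^2(x)$ gives $N_\phi(t)-N_\phi(0)\le C\int_0^tN$. With (12), this is the second assertion.

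To prove (12), use the kinetic equations and (2) to write $F=P\chi$ and $\bar F=P\bar\chi$, where

$$
Pw=\partial_t(\phi w)+\operatorname{div}(wV)-wL_\xi\phi,\qquad V=\phi f'+2a\nabla\phi.
$$

In coordinates, $Pw=\partial_t(\phi w)+\partial_j(V^jw)+cw$. Only a bounded range of $\xi$ matters. On that range $V$ and $c$ are bounded, and so is $\partial_jV^j$, because $\operatorname{div}f'=\operatorname{div}\operatorname{div}a$ in distributions.

No $\xi$-derivative remains, so letting $\delta\to0$ just removes the mollification in $\xi$. The two time derivatives form the derivative of a product. As $\varepsilon\to0$, they contribute $N_\phi(t)-N_\phi(0)$ for a.e. $t$.

Let $\theta_\varepsilon$ be the spatial mollifier, and let $\chi_\varepsilon,\bar\chi_\varepsilon$ denote mollifications in time only. With Lebesgue measure in the chart, the remaining terms equal

$$
\int_0^t\!\iiint\chi_\varepsilon(s,x,\xi)\,\bar\chi_\varepsilon(s,y,\xi)\,K\;dx\,dy\,d\xi\,ds, \tag{13}
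$$

where $\kappa(x,y)=\int\theta_\varepsilon(r-x)\theta_\varepsilon(r-y)J(r)\,dr$ and

$$
K=\phi(y)\big(c(x)-V(x)\cdot\partial_x\big)\kappa+\phi(x)\big(c(y)-V(y)\cdot\partial_y\big)\kappa.
$$

In the variables $(x,z)$ with $y=x+\varepsilon z$, the function $\varepsilon^d\kappa$ is bounded in $C^1$ and vanishes for $|z|\ge C$. The coefficient of $\partial_z\kappa$ in $K$ is the difference quotient $(\phi(y)V(x)-\phi(x)V(y))/\varepsilon$. So, splitting $f$ as before, $K$ has a decomposition (7) with $d$ in place of $n$.

Mollification in time preserves monotonicity in $\xi$ and the $L^1$ bound on spatial translations. Step 3 of Lemma 2 therefore lets us replace $\bar\chi_\varepsilon(s,y,\xi)$ by $\bar\chi_\varepsilon(s,x,\xi)$ in (13), with error $o(1)$.

Finally, $|\int K\,dy|\le C$. For the first term of $K$ this holds because $\int\phi(y)\kappa\,dy$ is bounded in $C^1$. For the second it follows by integration by parts. Hence (13) is at most $C\int_0^tN+o(1)$ in absolute value, which proves (12). ∎

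## References

[BK] M. Bendahmane, K. H. Karlsen, *Renormalized entropy solutions for quasi-linear anisotropic degenerate parabolic equations*, SIAM J. Math. Anal. 36 (2004), 405–422.

[BL] M. Ben-Artzi, P. G. LeFloch, *Well-posedness theory for geometry-compatible hyperbolic conservation laws on manifolds*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007), 989–1008.

[Ca] J. Carrillo, *Entropy solutions for nonlinear degenerate problems*, Arch. Ration. Mech. Anal. 147 (1999), 269–361.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[CK] G.-Q. Chen, K. H. Karlsen, *Quasilinear anisotropic degenerate parabolic equations with time-space dependent diffusion coefficients*, Commun. Pure Appl. Anal. 4 (2005), 241–266.

[CP] G.-Q. Chen, B. Perthame, *Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 645–668.

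[D] R. J. DiPerna, *Measure-valued solutions to conservation laws*, Arch. Ration. Mech. Anal. 88 (1985), 223–270.

[GK] L. Galimberti, K. H. Karlsen, *Renormalization of stochastic continuity equations on Riemannian manifolds*, arXiv:1912.10731.

[GKM] M. Graf, M. Kunzinger, D. Mitrović, *Well-posedness theory for degenerate parabolic equations on Riemannian manifolds*, J. Differential Equations 263 (2017); arXiv:1612.08195. Statement numbers refer to the arXiv version.

[K] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81 (1970), 228–255.

[L] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969, Chapter 1.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972, Chapters 1 and 3.

[P] S. Punshon-Smith, *Renormalized solutions to stochastic continuity equations with rough coefficients*, arXiv:1710.06041.
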